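\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\coset}{LG_+/A_+}
\newcommand{\dcoset}{G_+\backslash LG_+/A_+}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
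\DeclareMathOperator{\Lie}{Lie}

\title[$\W$-algebras and double cosets]{A short proof of the geometric
construction of integrable hierarchies for classical affine $\W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakatsuka's realization of a class of classical affine $\W$-algebras as
coordinate rings of double coset spaces, and the integrability of the resulting
flows, are proved by elementary means at every nonzero level. The key to the
realization is uniqueness for one formal differential equation. The
integrability follows from an explicit formula for the Hamiltonian densities as
matrix coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Drinfeld and Sokolov \cite{DS} attached a hierarchy of commuting Hamiltonian
flows to the principal nilpotent element of a simple Lie algebra $\g$. Their
construction was later extended to other nilpotent elements $f$, see e.g.\
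\cite{dGHM,DKV,DJKV}. In the language of Poisson vertex algebras \cite{BDK}, it
produces an infinite dimensional abelian Lie algebra of local functionals of the
classical affine $\W$-algebra $\W^k(\g,f)$.

Feigin and Frenkel \cite{FF} and Enriquez and Frenkel \cite{EF} explained the
principal hierarchies geometrically: the phase space is a double coset space of
a prounipotent group, and the flows are right translations. Nakatsuka \cite{N}
extended this picture to a class of non-principal $f$. The purpose of this paper
is to give a short proof of his results.

Let $\{e,2x,f\}\subset\g$ be an $\mathfrak{sl}_2$-triple, and let
$\g=\bigoplus_{j=-d}^d\g_j$, with $\g_d\ne0$, be the grading by $\ad_x$. Fix
$k\neq0$; this covers the generic levels of \cite{N}. The first result (Theorem
\ref{main1}, which is \cite[Theorem 3.6]{N}) holds for every $f$. It identifies
$\W^k(\g,f)$ with the joint kernel of the screening operators in
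$V^k(\g_0)\otimes F(\g_{1/2})$.

The other results assume condition (F) of \cite{N}:
\begin{enumerate}
\item[(F1)] $\g_j=0$ for $j\notin\Z$;
\item[(F2)] $s=f+yt^{-1}\in\g[t^{\pm1}]$ is semisimple for some $y\in\g_d$;
\item[(F3)] $\Ker(\ad_s)$ is abelian, and $\g_0\subset\Img(\ad_s)$.
\end{enumerate}
Grade $\g((t))$ by $\deg t=d+1$. Let $\fa=\fa_+\oplus\fa_-$ be the centralizer
of $s$, split into positive and nonpositive degrees. Let $G_+$, $LG_+$ and $A_+$
be the groups of the positive parts of $\g$, $\g((t))$ and $\fa$. The second
result (Theorem \ref{main2} and Corollary \ref{double}, which are
\cite[Theorem 4.3, Corollary 4.4]{N}) gives isomorphisms of differential algebras
\[
V^k(\g_0)\cong\C[\coset],\qquad \W^k(\g,f)\cong\C[\dcoset].
\]
The third (Theorem \ref{main3}, which is \cite[Theorem 5.9]{N}) says that the
right action of $\fa_-$ is an integrable Hamiltonian hierarchy for $\W^k(\g,f)$.
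We obtain it in an explicit form: the flow of an element $a\in\fa_-$ of degree
$-n$ has the Hamiltonian density
\begin{equation}\label{density}
h_a(K)=-\frac{k(d+1)}{n}\,(yt^{-1}|KaK^{-1}),\qquad K\in LG_+ .
\end{equation}

In \cite{N} the first result rests on a spectral sequence and Kostant's theorem.
The third uses Shapiro's lemma, a double complex, a Poisson vertex superalgebra
structure on a de Rham complex, and a classification of vector fields by means
of the category $\mathcal O$ and a cohomology computation from \cite{FF}. None
of this is needed here. One initial value problem (Lemma \ref{ode}) gives the
first result and also matches the screening operators with left translations.
The function \eqref{density} lies in the $\W$-algebra simply because $G_+$ fixes
$y$ and $A_+$ fixes $a$. One identity, used twice, shows that it generates the
right flow, and a telescoping sum gives the involutivity. In particular, we do
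not pass through the Drinfeld--Sokolov theory of \cite{DS,DKV}, its canonical
gauge or its bi-Hamiltonian structure. Besides the definition of $\W^k(\g,f)$
and elementary Lie theory, we use only the facts recalled in Section \ref{pva}.

Many ingredients are known, and the contribution of this paper is the short
route through them. For principal $f$, screening operators are interpreted as
gauge transformations of Miura opers in \cite[\S11]{F2}. The linearization
argument for $V^k(\g_0)\cong\C[\coset]$ is that of \cite{FF} and
\cite[Theorem 1.1]{F1}, and is also used in \cite{N}. Formulas \eqref{right} and
\eqref{lax} are as in \cite{EF}. Lemma \ref{variation} is a form of the
variational formula of \cite{DS} (see also \cite{DKV}), and applying it to the
spectral parameter is the idea of Tu's trace identity \cite{T}. For principal
$f$, the densities \eqref{density} and the sums $\Omega$ in Proposition
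\ref{involution} appear, up to normalization, in the tau-structure of
\cite{BDY,DVY}. Related formulas for generalized hierarchies, in terms of
tau-functions, are in \cite{M}.

\section{Poisson vertex algebras}\label{pva}

We use the following facts from \cite[\S1]{BDK}. Let $(V,\pd,\{-_\lambda-\})$ be
a Poisson vertex algebra and $\int\colon V\to\Lie(V)=V/\pd V$ the projection.
For $h\in V$, the map $\eta_h=\{h_\lambda-\}|_{\lambda=0}$ is a derivation that
commutes with $\pd$ and depends only on $\int h$. The bracket
$[\int h,\int w]=\int\eta_hw$ makes $\Lie(V)$ a Lie algebra. If $V$ is the
algebra of differential polynomials in variables $v_i$, then
\begin{equation}\label{master}
\eta_hv_j=\sum_i\{v_{i\,\pd}\,v_j\}_\to\frac{\delta h}{\delta v_i},\qquad
\frac{\delta}{\delta v_i}=\sum_{n\ge0}(-\pd)^n\frac{\pd}{\pd v_i^{(n)}},
\end{equation}
and $\delta/\delta v_i$ vanishes on $\pd V$. An \emph{integrable Hamiltonian
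hierarchy} is an infinite dimensional abelian subalgebra of $\Lie(V)$.

Let $\fl$ be a finite dimensional Lie algebra with a symmetric invariant form.
The affine Poisson vertex algebra $V=V^k(\fl)$ consists of the differential
polynomials in a basis $v_i$ of $\fl$, with
$\{v_\lambda v'\}=[v,v']+k(v|v')\lambda$. Suppose that the form is
nondegenerate, and define $q\in\fl\otimes V$ by $(v|q)=v$ for $v\in\fl$. Let
$\widetilde V$ be obtained from $V$ by adjoining new differential variables
$\dot v_i$. Let $\delta$ be the derivation of $\widetilde V$ that commutes with
$\pd$ and satisfies $\delta v_i=\dot v_i$, $\delta\dot v_i=0$.

\begin{lemma}\label{gradient}
If $h\in V$ and $Z\in\fl\otimes V$ satisfy $\delta h\equiv(\delta q|Z)$ modulo
$\pd\widetilde V$, then $\eta_hq=k\pd Z+[q,Z]$.
\end{lemma}

\begin{proof}
Taking variational derivatives with respect to the $\dot v_i$ gives
$Z=\sum_iv_i\otimes\frac{\delta h}{\delta v_i}$. By \eqref{master},
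$\eta_hv=(q|[Z,v])+k(\pd Z|v)=(k\pd Z+[q,Z]\,|v)$ for $v\in\fl$.
\end{proof}

\section{Screening operators and gauge transformations}

\subsection{Classical affine $\W$-algebras}
Let $\g$ be a complex simple Lie algebra with normalized invariant form $(-|-)$.
In this section $f$ is any nonzero nilpotent element, so the grading takes
values in $\frac12\Z$. We write $X_j$ for the component of degree $j$ of $X$,
and $X_+$, $X_-$ for its parts of positive and nonpositive degree. Choose a
Cartan subalgebra containing $x$, and a basis of root vectors $e_\beta$,
$\beta\in\Delta_{>0}$, of $\g_+=\g_{>0}$.

We recall the definition used in \cite[\S3.2]{N}, which follows \cite{G}. Let
$F(\g_{1/2})$ be the algebra of differential polynomials in symbols $\Phi_v$,
linear in $v\in\g_{1/2}$, with $\{\Phi_{v\,\lambda}\Phi_{v'}\}=(f|[v,v'])$. Put
$C^0=V^k(\g_{\le0})\otimes F(\g_{1/2})$, and define a linear map $\g\to C^0$ by
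\[
\widehat v=v\quad(v\in\g_{\le0}),\qquad
\widehat v=-\Phi_v\quad(v\in\g_{1/2}),\qquad
\widehat v=-(f|v)\quad(v\in\g_{\ge1}).
\]
The classical BRST complex is a differential graded Poisson vertex superalgebra
that begins with $d_{(0)}\colon C^0\to C^1$. Here $C^1$ is the free $C^0$-module
on symbols $\pd^n\vp^\beta$, and $d_{(0)}$ is the derivation commuting with
$\pd$ such that
\begin{equation}\label{brst}
d_{(0)}\widehat v=\sum_{\beta\in\Delta_{>0}}
\Bigl(k(v|e_\beta)\,\pd\vp^\beta+\widehat{[e_\beta,v]}\,\vp^\beta\Bigr),
\qquad v\in\g_{\le1/2}.
\end{equation}
The \emph{classical affine $\W$-algebra} $\W^k(\g,f)$ is its zeroth cohomology,
that is, the Poisson vertex subalgebra $\Ker d_{(0)}$ of $C^0$. Since $\g_{<0}$
is an ideal of $\g_{\le0}$ orthogonal to $\g_{\le0}$, setting it to zero gives a
homomorphism of Poisson vertex algebras
\[
\mu\colon C^0\to V^k(\g_0)\otimes F(\g_{1/2}).
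\]

Let $\Pi$ be the set of roots in $\Delta_{>0}$ that are not sums of two such
roots, and let $\g_\Pi$ be the span of the $e_\alpha$, $\alpha\in\Pi$. This
space generates $\g_+$. It is the annihilator of $[\g_{<0},\g_{<0}]$ in $\g_+$,
so by invariance of the form
\begin{equation}\label{Pi}
[\g_0,\g_\Pi]\subset\g_\Pi,\qquad[\g_{<0},\g_\Pi]\subset\g_{\le0}.
\end{equation}
Let $v_i$, $v^i$ be dual bases of $\g_0$. The \emph{screening operators} are the
derivations $Q_X$ of $V^k(\g_0)\otimes F(\g_{1/2})$, linear in $X\in\g_\Pi$,
that are determined recursively by
\begin{equation}\label{screening}
Q_X\widehat v=\widehat{[X,v]}\quad(v\in\g_0\oplus\g_{1/2}),\qquad
[Q_X,\pd]=\frac1k\sum_iv^i\,Q_{[X,v_i]}.
\end{equation}
For $X=e_\alpha$ these are the formulas that define $Q^W_\alpha$ in \cite{N}.

\subsection{Connections on the formal disc}
Consider the affine spaces
\[
\cP=f+\g_{\ge-1/2}[[z]],\qquad\cM=\{P\in\cP\mid P_+=0\}.
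\]
Their coordinate rings consist of the polynomials in the Taylor coefficients of
$P$, and $d/dz$ induces a derivation $\pd$ on each. Choose $c$ with $c^2=-1/k$,
and let $\sigma$ be the automorphism of $\g$ acting on $\g_j$ by $c^{2j}$. We
identify $C^0$ with $\C[\cP]$ by
\begin{equation}\label{coordinates}
(\pd^n\widehat v)(P)=k\bigl(\sigma v\big|P^{(n)}(0)\bigr),\qquad v\in\g_{\le1/2}.
\end{equation}
By the choice of $c$, this formula holds for all $v\in\g$. The map $\mu$ becomes
restriction to $\cM$. The group $G_+[[z]]$ acts on $\cP$ by gauge
transformations
\[
g\cdot P=gPg^{-1}-g'g^{-1}.
\]

\begin{lemma}\label{gauge}
$\W^k(\g,f)$ is the algebra of gauge invariant elements of $\C[\cP]$.
\end{lemma}

\begin{proof}
View $\pd^n\vp^\beta$ as the coefficient of $\sigma e_\beta$ in $\psi^{(n)}(0)$,
for $\psi\in\g_+[[z]]$. Then $C^1$ is the space of polynomial functions of
$(P,\psi)$ that are linear in $\psi$. We claim that
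\begin{equation}\label{infinitesimal}
(d_{(0)}w)(P,\psi)=\frac{d}{d\ep}\Big|_{\ep=0}w(e^{-\ep\psi}\cdot P),
\qquad w\in C^0.
\end{equation}
The right side is the derivative of $w$ in the direction $\psi'+[P,\psi]$, so it
is a derivation commuting with $\pd$. Its value on $\widehat v$ is
$k(\sigma v|\psi'(0))+k([\psi(0),\sigma v]\,|P(0))$, which is \eqref{brst}. This
proves the claim. The lemma follows, since $G_+[[z]]=\exp\g_+[[z]]$ and
$w(e^{-\ep\psi}\cdot P)$ is polynomial in $\ep$.
\end{proof}

\begin{lemma}\label{ode}
For $P\in\cP$ and $\gamma\in G_+$, there is a unique $g\in G_+[[z]]$ with
$g(0)=\gamma$ and $g\cdot P\in\cM$. Its Taylor coefficients are polynomial in
$(\gamma,P)$. The same holds with coefficients in any commutative $\C$-algebra.
\end{lemma}

\begin{proof}
The condition $(g\cdot P)_+=0$ is the differential equation
\begin{equation}\label{ivp}
g'=(gPg^{-1})_+\,g .
\end{equation}
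In exponential coordinates on the unipotent group $G_+$, its right side is
polynomial in $g$ and $P$. Hence it determines the Taylor coefficients of $g$
recursively from $g(0)$.
\end{proof}

Write $\gamma*P=g\cdot P$ for the element of $\cM$ so obtained. Uniqueness gives
\begin{equation}\label{star}
\gamma*(g\cdot P)=(\gamma g(0))*P\quad(g\in G_+[[z]],\ P\in\cP),\qquad
1*P=P\quad(P\in\cM).
\end{equation}
In particular, $*$ is an algebraic action of $G_+$ on $\cM$. Whenever $G_+$ acts
on a space, we write $(X^Lw)(p)=\frac{d}{d\ep}|_{\ep=0}\,w(e^{-\ep X}p)$ for the
induced action of $X\in\g_+$ on functions.

\begin{theorem}\label{main1}
Let $k\ne0$. Then $Q_X=(\sigma X)^L$ for $X\in\g_\Pi$, and $\mu$ restricts to an
isomorphism of Poisson vertex algebras
\[
\W^k(\g,f)\cong\C[\cM]^{G_+}=\bigcap_{\alpha\in\Pi}\Ker Q_{e_\alpha}
\subset V^k(\g_0)\otimes F(\g_{1/2}).
\]
\end{theorem}

\begin{proof}
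A gauge invariant $w\in\C[\cP]$ restricts to a $G_+$-invariant function on
$\cM$, and is recovered from it by $w(P)=w(1*P)$. Conversely, if
$w\in\C[\cM]^{G_+}$, then $P\mapsto w(1*P)$ is a polynomial extension of $w$ to
$\cP$. It is gauge invariant, because \eqref{star} gives
$1*(g\cdot P)=g(0)*P=g(0)*(1*P)$. By Lemma \ref{gauge}, $\mu$ therefore maps
$\W^k(\g,f)$ isomorphically onto $\C[\cM]^{G_+}$.

As $\g_\Pi$ generates $\g_+$, it remains to check that the $(\sigma X)^L$
satisfy \eqref{screening}. Consider the pairs $(P,\psi)$ such that
\begin{equation}\label{pairs}
P\in\cM,\qquad\psi\in\g_\Pi[[z]],\qquad\psi'=[\psi,P_0].
\end{equation}
By \eqref{Pi}, such a pair is freely determined by $P$ and $\psi(0)=\sigma X$,
and $\psi'+[P,\psi]=[P-P_0,\psi]$ has no positive part. So Lemma \ref{ode} gives
$e^{-\ep\sigma X}*P=e^{-\ep\psi}\cdot P$ modulo $\ep^2$. By
\eqref{infinitesimal}, on these pairs we have
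\begin{equation}\label{restricted}
d_{(0)}w=\sum_{\alpha\in\Pi}\vp^\alpha\,(\sigma e_\alpha)^Lw,
\qquad w\in V^k(\g_0)\otimes F(\g_{1/2}).
\end{equation}
For $w=\widehat v$, comparison with \eqref{brst} gives the first formula in
\eqref{screening}. The equations \eqref{pairs} define a $\pd$-stable ideal, so
we may apply $\pd$ to \eqref{restricted}. On these pairs
$\sum_\alpha(\pd\vp^\alpha)e_\alpha=[X,P_0(0)]=\frac1k\sum_iv^i(P)[X,v_i]$.
Hence $d_{(0)}\pd w=\pd d_{(0)}w$ becomes
\[
(\sigma X)^L\pd w=\pd(\sigma X)^Lw+\frac1k\sum_iv^i\,(\sigma[X,v_i])^Lw,
\]
which is the second formula.
\end{proof}

\section{Realization on the double coset space}

\subsection{The loop group}
From now on we assume (F). Thus $\cM=f+\g_0[[z]]$ and $\C[\cM]=V^k(\g_0)$. Give
$L\g=\g((t))$ the grading with $\deg t=d+1$ and the invariant form
$(Xt^m|Yt^n)=\delta_{m+n,0}(X|Y)$. Its part of degree zero is $\g_0$. Its
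positive part $L\g_+=\g_+\oplus t\g[[t]]$ is the Lie algebra of the prounipotent
group $LG_+$, whose elements we write as matrices. Since $d$ is the top degree
of $\g$,
\begin{equation}\label{top}
[\g_+,y]=0 .
\end{equation}

The element $s$ is homogeneous of degree $-1$, so the kernel $\fa$ and the image
$\fm$ of $\ad_s$ on $L\g$ are graded. By (F2), $L\g=\fa\oplus\fm$, and
$\ad_s\colon\fm_{j+1}\to\fm_j$ is bijective for all $j$. By (F3), $\fa$ is
abelian, $\fm_0=\g_0$ and $\fa_0=0$. Put $A_+=\exp\fa_+$. By $\C[\coset]$ and
$\C[\dcoset]$ we mean the corresponding algebras of invariants in $\C[LG_+]$.

Let $K$ be the variable point of $LG_+$. For $a\in\fa$ put
\[
M_a=KaK^{-1},\qquad u=(M_s)_0,\qquad\text{so that}\quad(M_s)_-=s+u .
\]
The $M_a$ commute with one another, and their coefficients lie in $\C[\coset]$.
The right action of $\fa$ on $LG_+$ comes from the open embedding of $LG_+$ in
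$LG_-\backslash LG$, where $LG$ and $LG_-$ are the groups of $L\g$ and $L\g_-$.
Since $Ke^{\ep a}=e^{\ep(M_a)_-}e^{\ep(M_a)_+}K$ modulo $\ep^2$, it is given by
the derivations
\begin{equation}\label{right}
a^RK=(M_a)_+K,\qquad\text{whence}\quad a^RM_b=[(M_a)_+,M_b].
\end{equation}
They commute with right translation by $A_+$, so they act on $\C[\coset]$. They
also commute with one another: for $M=M_a$ and $N=M_b$,
\[
[a^R,b^R]K=\bigl([M_+,N]_++[M,N_+]_+-[M_+,N_+]\bigr)K=[M,N]_+K=0 .
\]

\subsection{The isomorphism}
We regard $\C[\coset]$ as a differential algebra with derivation $s^R$. Let
$\Psi_k\colon V^k(\g_0)\to\C[\coset]$ be the homomorphism of differential
algebras with $\Psi_k(v)=k(v|KsK^{-1})=k(v|u)$ for $v\in\g_0$.

\begin{theorem}\label{main2}
Assume \textup{(F)} and $k\ne0$. Then $\Psi_k$ is a $G_+$-equivariant
isomorphism. In particular, $\Psi_kQ_{e_\alpha}\Psi_k^{-1}=-\frac1ke_\alpha^L$
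for $\alpha\in\Pi$.
\end{theorem}

\begin{proof}
Consider polynomial rings whose variables have positive integer weights, with
finitely many of each weight. A weight preserving homomorphism between two such
rings is bijective if its linear part is. Indeed, it is surjective by induction
on the weight, and the weight spaces have equal finite dimensions.

Write $K=e^B$ and give the coordinates of $B_j$ weight $j$. By the above
criterion, $(B,b)\mapsto e^Be^b$ is an isomorphism
$\fm_+\times\fa_+\to LG_+$. So restriction to $B\in\fm_+$ identifies
$\C[\coset]$ with $\C[\fm_+]$. The coordinates of $(M_s)_j$ have weight $j+1$.
Hence $s^R$ raises weights by one, and $\Psi_k$ preserves weights if $\pd^nv$ is
given weight $n+1$. To first order in $B$ we have $u=[B_1,s]$ and
$s^RB_j=[B_{j+1},s]$. The linear part of $(s^R)^nu$ is therefore
$(-\ad_s)^{n+1}B_{n+1}$. Since $\ad_s^{n+1}\colon\fm_{n+1}\to\g_0$ is bijective,
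so is $\Psi_k$.

For the equivariance, let $K(z)$ be the formal integral curve of $s^R$ through a
point $K$. By \eqref{right}, it is the unique solution of \eqref{ivp} with $P=s$
and initial value $K$. In other words, it is characterized by $K(0)=K$ and
$(K(z)\cdot s)_+=0$. We have
\[
K(z)\cdot s=yt^{-1}+\pi(K),\qquad\text{where}\quad\pi(K)=f+u(K(z))\in\cM,
\]
and $\Psi_k=\pi^*$ by \eqref{coordinates}. Given $\gamma\in G_+$, take $g$ as in
Lemma \ref{ode} for $P=\pi(K)$. By \eqref{top},
\[
\bigl(g(z)K(z)\bigr)\cdot s=yt^{-1}+\gamma*\pi(K),
\]
which has no positive part. So $g(z)K(z)$ is the integral curve through
$\gamma K$, and $\pi(\gamma K)=\gamma*\pi(K)$.

The last assertion follows from Theorem \ref{main1}. Indeed, $\ad_f$ is
injective on $\g_+$, so \eqref{Pi} and (F1) force $\g_\Pi\subset\g_1$, where
$\sigma=-1/k$.
\end{proof}

Taking $G_+$-invariants and using Theorem \ref{main1}, we obtain:

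\begin{cor}\label{double}
The map $\Psi_k\circ\mu$ is an isomorphism of differential algebras
$\W^k(\g,f)\cong\C[\dcoset]$.
\end{cor}

\section{Integrability of the right action}

We identify $V=V^k(\g_0)$ with $\C[\coset]$, and its Poisson vertex subalgebra
$\W=\W^k(\g,f)$ with $\C[\dcoset]$. Then $\pd=s^R$, and the element $q$ of
Section \ref{pva} is $ku$. Since $[M_s,M_a]=0$, formula \eqref{right} gives
$\pd M_a=-[(M_s)_-,M_a]$, that is,
\begin{equation}\label{lax}
[\cL,M_a]=0,\qquad\cL=\pd+s+u .
\end{equation}

\subsection{The Hamiltonians}
Define $h_a$ by \eqref{density} for $a\in\fa_{-n}$, $n\ge1$, and extend linearly
to $a\in\fa_-$. By \eqref{top}, $h_a$ is left $G_+$-invariant, so $h_a\in\W$.

Let $U=e^B$, $B\in\fm_+$, be the representative of the coset $KA_+$ found in the
proof of Theorem \ref{main2}. Its entries lie in $V[[t]]$, and $M_a=UaU^{-1}$.
Define $\theta$ by
\begin{equation}\label{dressing}
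\cL=U(\pd+s+\theta)U^{-1}.
\end{equation}
Then $\theta=U^{-1}\pd(U)-U^{-1}(M_s)_+U$ has only positive degrees. Conjugating
$[\cL,M_s]=0$ by $U^{-1}$ gives $[\theta,s]=0$. So $\theta_j\in\fa_j\otimes V$
for all $j$.

\begin{lemma}\label{variation}
Let $D$ be either $t\pd_t$ or the derivation $\delta$ of Section
\textup{\ref{pva}}. For $a\in\fa$,
\[
(D(s+u)\,|M_a)\equiv(D(s+\theta)\,|a)\pmod{\pd\widetilde V}.
\]
\end{lemma}

\begin{proof}
Put $\xi=D(U)U^{-1}$. Since $D$ commutes with $\pd$, applying it to
\eqref{dressing} gives
\[
D(s+u)=U\,D(s+\theta)\,U^{-1}-[\cL,\xi].
\]
Pair this with $M_a$. By \eqref{lax}, $([\cL,\xi]\,|M_a)=\pd(\xi|M_a)$.
\end{proof}

\begin{proposition}\label{hamiltonian}
For $a\in\fa_-$, we have $a^R=\eta_{h_a}$ on $V$.
\end{proposition}

\begin{proof}
Let $a\in\fa_{-n}$. First take $D=t\pd_t$ in Lemma \ref{variation}. Here $Du=0$,
and $Ds=-yt^{-1}$ is orthogonal to $a$ for reasons of degree. The grading
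operator is $(d+1)t\pd_t+\ad_x$, and $([x,\theta_n]|a)=(x|[\theta_n,a])=0$.
Therefore
\[
-(yt^{-1}|M_a)\equiv(t\pd_t\theta_n|a)=\frac{n}{d+1}(\theta|a),
\]
that is, $h_a\equiv k(\theta|a)$. Next take $D=\delta$. This gives
\[
\delta h_a\equiv k(\delta\theta|a)\equiv k(\delta u|M_a)=(\delta q|(M_a)_0).
\]
Now use in turn Lemma \ref{gradient}, the degree zero part of \eqref{lax}, and
\eqref{right}:
\[
\eta_{h_a}u=\pd(M_a)_0+[u,(M_a)_0]=[(M_a)_1,s]=[(M_a)_+,M_s]_0=a^Ru .
\]
Both derivations commute with $\pd$, and the coordinates of $u$ generate $V$ as
a differential algebra. So the two derivations are equal.
\end{proof}

Since $h_a\in\W$, it follows that $a^R$ preserves $\W$. As in \cite{N}, let
$\cH^k(\g,f)$ be the space of derivations $a^R|_\W$, $a\in\fa_-$.

\subsection{The hierarchy}

\begin{proposition}\label{involution}
For $a,b\in\fa_-$, we have $a^Rh_b\in\pd\W$.
\end{proposition}

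\begin{proof}
Expand $M_a=\sum_jX(j)t^j$ and $M_b=\sum_jY(j)t^j$, with coefficients in
$\g\otimes V$, and put
\[
\Omega=\sum_{j\ge1}j\,(X(j)|Y(-j)),\qquad c_j=(y|[X(j),Y(1-j)]).
\]
The sum is finite, and $c_j=0$ for large $j$. Left translation by
$\gamma\in G_+$ conjugates every $X(j)$ and $Y(j)$ by $\gamma$, so
$\Omega\in\W$. By \eqref{lax}, $\pd X(j)=-[f+u,X(j)]-[y,X(j+1)]$, and likewise
for $Y(j)$. The terms with $f+u$ cancel in $\pd\Omega$ by invariance of the
form, leaving
\[
\pd\Omega=\sum_{j\ge1}j\,(c_j-c_{j+1})=\sum_{j\ge1}c_j
=(yt^{-1}|[(M_a)_+,M_b])=a^R(yt^{-1}|M_b).
\]
The third equality holds because $(M_a)_+=X(0)_++\sum_{j\ge1}X(j)t^j$ and
$X(0)_+$ commutes with $y$. For homogeneous $b$, the density $h_b$ is a scalar
multiple of $(yt^{-1}|M_b)$, and the claim follows.
\end{proof}

\begin{theorem}\label{main3}
Assume \textup{(F)} and $k\ne0$. The functionals $\int h_a$, $a\in\fa_-$, form
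an infinite dimensional abelian subalgebra of $\Lie(\W^k(\g,f))$, which $\eta$
maps isomorphically onto $\cH^k(\g,f)$. Thus $\cH^k(\g,f)$ is an integrable
Hamiltonian hierarchy.
\end{theorem}

\begin{proof}
By Propositions \ref{hamiltonian} and \ref{involution}, $\eta$ sends $\int h_a$
to $a^R|_\W$, and $[\int h_a,\int h_b]=\int a^Rh_b=0$ in $\Lie(\W)$. The space
$\fa_-$ is infinite dimensional, as it contains $st^{-j}$ for all $j\ge0$. So it
suffices to show that $a^R|_\W=0$ implies $a=0$.

If $a^R|_\W=0$, then the function $a^R(yt^{-1}|M_s)=(yt^{-1}|[(M_a)_+,M_s])$
vanishes on $LG_+$. For $K=e^B$, its linear term in $B\in L\g_+$ is
$(B|[a,[s,yt^{-1}]])$. Hence $[a,[s,yt^{-1}]]=0$. Since $(d+1)yt^{-1}=s+[x,s]$,
this says that $\ad_s^2[a,x]=0$. But $x\in\fm$ by (F3), so $[a,x]\in\fm$, and
therefore $[a,x]=0$. Each homogeneous component of $a$ is then of the form
$vt^{-j}$ with $v\in\g_0$. It commutes with $s$, so $v\in\fa_0=0$.
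\end{proof}

\begin{ex}
Take $a=s$. From $(M_s|M_s)=0$ we get $(s|M_s)=-\frac12(u|u)$, and from
\eqref{right} we get $([x,s]|M_s)=-\pd(x|u)$. Hence
\[
h_s=-k(s+[x,s]\,|M_s)=\frac1{2k}\sum_iv_iv^i+\pd x .
\]
This is the Virasoro element, whose flow is $\pd=s^R$.
\end{ex}

\begin{thebibliography}{dGHM}

\bibitem[BDK]{BDK} A.~Barakat, A.~De Sole and V.~G.~Kac, \emph{Poisson vertex
algebras in the theory of Hamiltonian equations}, Jpn. J. Math. \textbf{4}
(2009), 141--252.

\bibitem[BDY]{BDY} M.~Bertola, B.~Dubrovin and D.~Yang, \emph{Simple Lie
algebras, Drinfeld--Sokolov hierarchies, and multi-point correlation functions},
Mosc. Math. J. \textbf{21} (2021), 233--270.

\bibitem[dGHM]{dGHM} M.~F.~de Groot, T.~J.~Hollowood and J.~L.~Miramontes,
\emph{Generalized Drinfel'd--Sokolov hierarchies}, Comm. Math. Phys.
\textbf{145} (1992), 57--84.

\bibitem[DJKV]{DJKV} A.~De Sole, M.~Jibladze, V.~G.~Kac and D.~Valeri,
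\emph{Integrability of classical affine $W$-algebras}, arXiv:2007.01244.

\bibitem[DKV]{DKV} A.~De Sole, V.~G.~Kac and D.~Valeri, \emph{Classical
$\W$-algebras and generalized Drinfeld--Sokolov bi-Hamiltonian systems within
the theory of Poisson vertex algebras}, Comm. Math. Phys. \textbf{323} (2013),
663--711.

\bibitem[DS]{DS} V.~G.~Drinfeld and V.~V.~Sokolov, \emph{Lie algebras and
equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985),
1975--2036.

\bibitem[DVY]{DVY} B.~Dubrovin, D.~Valeri and D.~Yang, \emph{Affine Kac--Moody
algebras and tau-functions for the Drinfeld--Sokolov hierarchies: the
matrix-resolvent method}, SIGMA \textbf{18} (2022), 077.

\bibitem[EF]{EF} B.~Enriquez and E.~Frenkel, \emph{Equivalence of two approaches
to the mKdV hierarchies}, arXiv:q-alg/9606004.

\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, \emph{Kac--Moody groups and
integrability of soliton equations}, Invent. Math. \textbf{120} (1995),
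379--408.

\bibitem[Fr1]{F1} E.~Frenkel, \emph{Five lectures on soliton equations},
arXiv:q-alg/9712005.

\bibitem[Fr2]{F2} E.~Frenkel, \emph{Lectures on Wakimoto modules, opers and the
center at the critical level}, arXiv:math/0210029.

\bibitem[G]{G} N.~Genra, \emph{Screening operators for $\W$-algebras},
arXiv:1606.00966.

\bibitem[M]{M} J.~L.~Miramontes, \emph{Tau-functions generating the conservation
laws for generalized integrable hierarchies of KdV and affine-Toda type},
arXiv:hep-th/9809052.

\bibitem[N]{N} S.~Nakatsuka, \emph{A geometric construction of integrable
Hamiltonian hierarchies associated with the classical affine $\W$-algebras},
arXiv:2006.00302.

\bibitem[T]{T} G.-Z.~Tu, \emph{The trace identity, a powerful tool for
constructing the Hamiltonian structure of integrable systems}, J. Math. Phys.
\textbf{30} (1989), 330--338.

\end{thebibliography}

\end{document}
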